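\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ls}{\mathcal L^s}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal uniqueness classes and a Wiener-type criterion\\
for fractional parabolic equations with a density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
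\maketitle

\begin{abstract}
For densities of power type, we determine all Lebesgue spaces with power weights in which the Cauchy problem for $\rho\,\partial_tu+(-\Delta)^su=0$ has at most one solution. For general densities, we prove uniqueness without any sign or extra growth condition when a series of Wiener type converges. This condition is also necessary if $s\le\frac12$, or if $\rho\ge K(1+|x|)^{-2s}$. For $s\ge\frac34$ it is not necessary in general.
\end{abstract}

\section{Introduction}

This paper deals with the question whether the nonlocal Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\rho\,\partial_tu+(-\Delta)^su=0&\text{in }S_T:=\R^N\times(0,T],\\
u=0&\text{in }\R^N\times\{0\}
\end{cases}
\end{equation}
has nontrivial solutions. Here $N\ge1$, $s\in(0,1)$, the density $\rho=\rho(x)$ is positive and continuous, and $u$ may change sign. We write $\jx:=(1+|x|^2)^{1/2}$ and, for $p\in[1,\infty)$ and $\beta>0$,
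\[
\psi(x):=\jx^{-\beta},\qquad L^p_\psi(S_T):=L^p(S_T;\psi\,dx\,dt).
\]
The natural domain of $(-\Delta)^s$ is $\Ls:=L^1(\R^N;\jx^{-N-2s}dx)$. Membership in $L^1((0,T);\Ls)$ is part of the definition of solution, both here and in \cite{PV}. We say that uniqueness is \emph{unconditional} if it holds among all solutions.

\medskip
\noindent{\bf (a) Known results in the local case.}
For $s=1$, uniqueness classes are defined by growth conditions, as in the work of Tihonov \cite{Ti} and of Aronson and Besala \cite{AB}. If $\rho$ behaves like $|x|^{-\alpha}$, the relevant weights are $\exp(-C|x|^{2-\alpha})$ for $0\le\alpha<2$ and $\exp(-C\log^2|x|)$ for $\alpha=2$. For the optimality of these exponents, also on model manifolds, see Grigor'yan, Meglioli and Punzo \cite{GMP}.

\medskip
\noindent{\bf (b) Known results in the fractional case.}
For $\rho\equiv1$, uniqueness in $L^1((0,T);\Ls)$ goes back to \cite{BPSV}; see also \cite{BSV}. Now suppose that
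\begin{equation}\label{lower}
\rho(x)\ge K\jx^{-\alpha}\quad\text{in }\R^N,\qquad\text{for some }K>0.
\end{equation}
The main theorem of Punzo and Valdinoci \cite{PV}, with $\alpha$ normalized as in its proof, concerns classical solutions with $|u(\cdot,t)|^p\in\Ls$. It gives uniqueness in $L^p_\psi(S_T)$ in each of the cases
\begin{equation}\label{old}
\beta\le N-2s;\qquad \beta<N,\ \alpha\le2s;\qquad \beta=N,\ \alpha<2s;\qquad N<\beta\le N+2s-\alpha,
\end{equation}
and also if $\beta=N$ and $\rho\ge K\jx^{-2s}\log\jx$. Meglioli and Punzo \cite{MP} added a drift term, under the same restrictions \eqref{old}. If $N>2s$ and $\rho\le C\jx^{-\alpha}$ with $\alpha>2s$, then values at infinity can be prescribed, so bounded solutions are not unique \cite{PV2}. For $N=1$, the same threshold governs entrance and exit at infinity for the associated jump process \cite{DK}.

\medskip
\noindent{\bf (c) Outline of the results.}
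Theorem \ref{range} replaces \eqref{old} by the exact range. Uniqueness in $L^p_\psi(S_T)$ holds for all densities satisfying \eqref{lower} if and only if
\[
\alpha<2s;\qquad\text{or}\quad\alpha=2s,\ \ \beta<N+2sp;\qquad\text{or}\quad\beta\le N+p(2s-N)_+.
\]
In the first case uniqueness is unconditional. For $\rho=\jx^{-2s}$ it is not: there are solutions of Tihonov type, and the borderline growth is $|x|^{2s}\exp(-\sqrt{\log|x|})$, in the sense of Theorem \ref{crit}.

We also go beyond densities of power type. Theorem \ref{main} shows that uniqueness is unconditional if a series built from the torsional rigidities of dyadic balls converges, and in particular if $1/\rho\in\Ls$. For $s\le\frac12$, convergence is necessary and sufficient for \emph{every} positive continuous density. For $s>\frac12$, it is necessary and sufficient among densities $\rho\ge K\jx^{-2s}$. This restriction cannot be dropped if $s\ge\frac34$ (Theorem \ref{counter}). We do not know whether it can be dropped for $\frac12<s<\frac34$. For every $s$, however, the series decides which lower bounds on $\rho$ imply unconditional uniqueness (Corollary \ref{cor}).

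As in \cite{PV}, convexity is used to pass from solutions to subsolutions. We then compare the tails of a subsolution at consecutive scales, and no supersolution of the adjoint equation is needed. For nonuniqueness we construct solutions of $(-\Delta)^sh+\lambda\rho h=0$ that are holomorphic and polynomially bounded in $\lambda$. Then we use the classical device of inverting the Laplace transform after multiplication by $e^{-\lambda^\vartheta}$.

The key step is a coercivity estimate for $(-\Delta)^s$ in which the weight is its own kernel $|x|^{-N-2s}$. It is in the spirit of Maz'ya's weighted positivity, studied for $(-\Delta)^s$ by Eilertsen \cite{E} with the fundamental solution as weight. Our series is an analogue of the inaccessibility of infinity from an open set, which Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} define through the torsion function.

\medskip
Section \ref{results} contains the definitions and the statements. Uniqueness is proved in Section \ref{uniq} and nonuniqueness in Section \ref{nonuniq}. The counterexample for $s\ge\frac34$ is given in Section \ref{last}.

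\section{Mathematical framework and results}\label{results}

Set $L:=(-\Delta)^s$, $q:=N+2s$, $B_R:=\{|x|<R\}$ and
\[
k(x):=C_{N,s}|x|^{-q},\qquad C_{N,s}:=\frac{4^s\Gamma(q/2)}{\pi^{N/2}|\Gamma(-s)|}.
\]
Thus $Lf(x)=\mathrm{P.V.}\int(f(x)-f(y))k(x-y)\,dy$ for smooth $f\in\Ls$. For general $f\in\Ls$, $Lf$ is defined by duality with $C_c^\infty$, and equations and inequalities are meant in the sense of distributions. For complex-valued functions let
\[
\E(f,g):=\frac12\iint k(x-y)\big(f(x)-f(y)\big)\overline{\big(g(x)-g(y)\big)}\,dx\,dy,\qquad[f]:=\E(f,f)^{1/2}.
\]
We denote by $\HH_R$ the space of all $f\in H^s(\R^N)$ vanishing outside $B_R$. Throughout the paper,
\begin{equation}\tag{$H_0$}
\rho\in C(\R^N),\qquad\rho>0\ \text{ in }\R^N.
\end{equation}

\begin{definition}
A solution to \eqref{P} is a real function $u\in L^1((0,T);\Ls)$ such that
\[
\iint_{S_T}u\,(L\varphi-\rho\,\partial_t\varphi)\,dx\,dt=0\qquad\text{for all }\varphi\in C_c^\infty(\R^N\times[0,T)).
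\]
\end{definition}

This includes the classical solutions of \cite{PV}. Conversely, if $\rho$ is locally H\"older continuous, all the nontrivial solutions found below can be taken to solve \eqref{P} pointwise (see Lemma \ref{reg}).

\subsection{General densities: results}

The torsional rigidity of $B_R$ for $L+\rho$ is
\[
\TT_\rho(R):=\sup_{0\ne f\in\HH_R}\frac{\|f\|_{L^1}^2}{[f]^2+\int\rho|f|^2}.
\]
The torsion function is the weak solution $\phi\in\HH_R$ of $L\phi+\rho\phi=1$ in $B_R$. It satisfies $\phi\ge0$ and $\TT_\rho(R)=\int\phi=[\phi]^2+\int\rho\phi^2$. Our condition is
\begin{equation}\label{W}\tag{$W$}
\sum_{j=0}^\infty\tau_j(\rho)<\infty,\qquad\text{where }\ \tau_j(\rho):=2^{-jq}\,\TT_\rho(2^j).
\end{equation}
It enters through an estimate for the tail $\M(f,R):=\int_{|y|>R}|f|\,k\,dy$ of a subsolution.

\begin{proposition}\label{tail}
There is $C=C(N,s)$ such that, if $0\le W\in\Ls$ and $LW+\rho W\le0$ in $\R^N$, then
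\[
\|W\|_{\Ls}\le C\,\M(W,2^j)\exp\Big(C\sum_{i=0}^{j+1}\tau_i(\rho)\Big)\qquad\text{for all }j\ge0.
\]
\end{proposition}

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] If \eqref{W} holds, then $u\equiv0$ is the only solution to \eqref{P}.
\item[(ii)] Assume that
\begin{equation}\label{H1}\tag{$H_1$}
s\le\tfrac12,\qquad\text{or}\qquad\rho\ge K\jx^{-2s}\ \text{ for some }K>0.
\end{equation}
If \eqref{W} fails, then \eqref{P} has a nontrivial solution for every $T>0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $s\in(0,1)$.
\begin{itemize}
\item[(i)] Uniqueness is unconditional for all continuous densities $\tilde\rho\ge\rho$ if and only if $\rho$ satisfies \eqref{W}.
\item[(ii)] If $1/\rho\in\Ls$, then \eqref{W} holds. The converse is true if $\rho(x)\le C\rho(y)$ whenever $\frac12\le\jx/\jy\le2$.
\end{itemize}
\end{corollary}

For example, if $\rho=\jx^{-2s}\log^\theta(2+|x|)$ with $\theta\ge0$, then uniqueness is unconditional exactly when $\theta>1$. The next result shows that \eqref{H1} cannot be omitted. It also shows that lowering the density can restore uniqueness.

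\begin{theorem}\label{counter}
Let $s\in[\frac34,1)$. There is a smooth radial density $0<\rho\le\jx^{-2s}$ such that \eqref{W} fails, and yet $u\equiv0$ is the only solution to \eqref{P}, for every $T>0$.
\end{theorem}

\subsection{Weighted Lebesgue spaces: results}

Set $\nu:=(2s-N)_+$, so that $\nu=0$ unless $N=1$ and $s>\frac12$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}\label{range}
Let $p\in[1,\infty)$ and $\beta>0$. Every solution $u\in L^p_\psi(S_T)$ to \eqref{P} vanishes in each of the following cases:
\begin{itemize}
\item[(i)] \eqref{lower} holds with $\alpha<2s$;
\item[(ii)] \eqref{lower} holds with $\alpha=2s$, and $\beta<N+2sp$;
\item[(iii)] $\beta\le N+p\nu$, with no lower bound on $\rho$.
\end{itemize}
Conversely, let $\rho\asymp\jx^{-\alpha}$. If $\alpha=2s$ and $\beta\ge N+2sp$, or if $\alpha>2s$ and $\beta>N+p\nu$, then \eqref{P} has a nontrivial solution in $L^p_\psi(S_T)$.
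\end{theorem}

For $\alpha>2s$ and $N>2s$, the nonuniqueness is the phenomenon found in \cite{PV2}; we include a short proof for completeness. The case $\alpha=2s$ follows from a finer statement.

\begin{theorem}\label{crit}
\begin{itemize}
\item[(i)] Let $\rho\ge K\jx^{-2s}$. If $u$ is a solution to \eqref{P} and, for some $\e>0$,
\[
\iint_{S_T}|u|\,\jx^{-N-2s}\exp\big(\e\sqrt{\log\jx}\big)\,dx\,dt<\infty,
\]
then $u\equiv0$.
\item[(ii)] Let $\rho\asymp\jx^{-2s}$. For every $\theta\in(0,\frac12)$ there is a nontrivial solution to \eqref{P} with
\[
|u(x,t)|\le C\jx^{2s}\exp\big(-(\log\jx)^\theta\big)\quad\text{in }S_T.
\]
\end{itemize}
\end{theorem}

\section{Uniqueness: proofs}\label{uniq}

\subsection{Preliminary results}

Fix a smooth, radially nonincreasing function $\chi$ with $\chi=1$ in $B_{1/2}$ and $\chi=0$ outside $B_{3/4}$. Set
\[
\chi_R:=\chi(\cdot/R),\qquad\eta_0:=\chi,\qquad\eta_j:=\chi_{2^j}-\chi_{2^{j-1}}\quad(j\ge1).
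\]
Then $\eta_j\ge0$ and $\sum\eta_j=1$. For $j\ge1$, $\eta_j$ is supported in $\{2^{j-2}\le|x|<2^j\}$. We often use the elementary inequalities
\begin{gather}
\|f\|_{L^2}\le CR^s[f],\qquad\|f\|_{L^1}\le CR^{q/2}[f]\qquad\text{if }f\in\HH_R,\label{poinc}\\
[gf]\le C\big([f]+r^{-s}\|f\|_{L^2}\big)\qquad\text{if }|g|+r|\nabla g|\le1.\label{mult}
\end{gather}
The choice $f=\eta_j$ in the definition of $\TT_\rho$, together with \eqref{poinc} and the Cauchy--Schwarz inequality, gives
\begin{equation}\label{taub}
\frac{c}{1+2^{2sj}\max_{\operatorname{supp}\eta_j}\rho}\le\tau_j(\rho)\le\min\Big\{C,\ 2^{-jq}\int_{B_{2^j}}\frac{dx}\rho\Big\}.
\end{equation}
We also recall the interior estimates in \cite[Corollaries 2.4, 2.5]{RS}, which extend to distributional solutions by mollification. For $0<\gamma<2s$,
\begin{equation}\label{int}
\|f\|_{C^\gamma(B_{1/2})}\le C\big(\|f\|_{\Ls}+\|f\|_{L^\infty(B_2)}+\|Lf\|_{L^\infty(B_2)}\big).
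\end{equation}
If $f$ and $Lf$ are locally H\"older continuous, then $f\in C^{2s+\e}_{loc}$ for some $\e>0$.

The next lemma collects two standard facts, Kato's inequality and local boundedness.

\begin{lemma}\label{kato}
Let $z\in\Ls$.
\begin{itemize}
\item[(i)] Let $\Omega$ be open and $f\in L^1_{loc}(\Omega)$. If $Lz=f$ in $\Omega$, then $L|z|\le\Re(f\bar z/|z|)\mathbf 1_{\{z\ne0\}}$ in $\Omega$. If $z$ is real and $Lz\le f$ in $\Omega$, then $Lz_+\le f\mathbf 1_{\{z>0\}}$ in $\Omega$.
\item[(ii)] If $z\ge0$ and $Lz\le a$ in $B_{5R}$ for a constant $a\ge0$, then $\sup_{B_R}z\le CR^{2s}\big(a+\M(z,R)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $z$ is smooth and $G$ is smooth, convex and Lipschitz, then $LG(z)\le\nabla G(z)\cdot Lz$. Apply this to mollifications of $z$, with $G$ nondecreasing in the second case, and pass to the limit. Then let $G$ approximate the modulus or the positive part, with $\nabla G(0)=0$.

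(ii) By mollification we may take $z$ smooth. For $x\in B_R$ and $2R<r<3R$, the Green--Poisson representation in the ball of centre $x$ and radius $r$ (see \cite{La}) gives
\[
z(x)\le Cr^{2s}a+C\int_{|y|>r}\frac{r^{2s}z(x+y)}{(|y|^2-r^2)^s|y|^N}\,dy.
\]
After averaging in $r$, the kernel is at most $CR^{2s}|y|^{-q}\mathbf 1_{\{|y|>2R\}}$.
\end{proof}

We call a solution \emph{regular} if it belongs to $C^\infty([0,T];\Ls)$ and vanishes for $t$ near $0$. Given any solution, extend it by zero for $t<0$ and convolve it in time with a mollifier supported in $(\e,2\e)$. This gives regular solutions that converge to it and inherit all the integrability and growth conditions of Section \ref{results}. So it suffices to prove uniqueness for regular solutions.

\begin{lemma}\label{reg}
Let $u$ be a regular solution and $\sigma>0$. Then $W_\sigma:=\int_0^Te^{-\sigma t}|u(\cdot,t)|\,dt$ satisfies
\[
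LW_\sigma+\sigma\rho W_\sigma\le0\quad\text{in }\R^N.
\]
Moreover, $|\partial_t^mu|\le C_m\jx^{2s}$ for all $m\ge0$. If $\rho$ is locally H\"older continuous, then $u$ solves \eqref{P} pointwise.
\end{lemma}

\begin{proof}
By Lemma \ref{kato}(i), $L|u|\le-\rho\,\partial_t|u|$. Multiplying by $e^{-\sigma t}$ and integrating gives the first claim. Now apply this claim and Lemma \ref{kato}(ii) to the regular solution $\partial_t^{m+1}u$. We get $|\partial_t^mu|\le\int_0^T|\partial_t^{m+1}u|\,dt\le C_m\jx^{2s}$. The last claim follows from the interior estimates, since $L\partial_t^mu=-\rho\,\partial_t^{m+1}u$.
\end{proof}

\subsection{Proof of Proposition \ref{tail} and of Theorem \ref{main}(i)}

Let $R=2^i$ with $i\ge1$, and $M:=\M(W,R)$. By Lemma \ref{kato}(ii), $S:=\sup_{B_{4R}}W\le CR^{2s}M$. Let $\phi$ be the torsion function of $B_{2R}$, and set
\[
z:=W\mathbf 1_{B_{4R}}-S(1-\chi_{2R})-C_1M\phi.
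\]
If $C_1=C_1(N,s)$ is large, then in $B_{2R}$
\[
Lz+\rho z\le\int_{|y|>4R}k(x-y)W(y)\,dy+CSR^{-2s}-C_1M\le0.
\]
Hence $Lz_+\le0$ in $B_{2R}$. Also, $z_+=0$ outside $B_{3R/2}$. Take $\varphi\in C_c^\infty(B_{2R})$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_{3R/2}$. Then $\int z_+L\varphi\le0$, while $L\varphi>0$ in $B_{3R/2}$. Thus $z_+=0$, and $W\le C_1M\phi$ in $B_R$. Integrating against $k$ over $B_R\setminus B_{R/2}$, we obtain
\[
\M(W,2^{i-1})\le\big(1+C\tau_{i+1}(\rho)\big)\M(W,2^i).
\]
We iterate this inequality and note that $\|W\|_{\Ls}\le C\M(W,1)$, by Lemma \ref{kato}(ii). This proves Proposition \ref{tail}.

Under \eqref{W}, apply the proposition to the function $W_1$ of Lemma \ref{reg}. Since $\M(W_1,2^j)\to0$, we get $W_1=0$. This proves Theorem \ref{main}(i).\qed

\subsection{Proof of Theorem \ref{crit}(i)}

By \eqref{taub}, $\tau_i(\sigma\rho)\le C/\sigma$. By hypothesis, $\M(W_\sigma,2^j)\le Ce^{-\e\sqrt j/2}$ uniformly in $\sigma>0$. Proposition \ref{tail}, for the density $\sigma\rho$, gives
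\[
\|W_\sigma\|_{\Ls}\le C\exp\big(C_1j/\sigma-\e\sqrt j/2\big)\qquad(j\ge1),
\]
with $C_1=C_1(N,s,K)$. Choose $\sigma=4C_1\sqrt j/\e$. Then
\[
\int_0^Te^{-\sigma t}\|u(\cdot,t)\|_{\Ls}\,dt\le Ce^{-\delta\sigma},\qquad\delta:=\frac{\e^2}{16C_1}.
\]
Letting $j\to\infty$, we find $u=0$ for $t<\min\{\delta,T\}$. Finitely many repetitions complete the proof.\qed

\subsection{Proof of Theorem \ref{range}: uniqueness}

By \eqref{taub},
\begin{equation}\label{inv}
\sum_j\tau_j(\rho)\le C\|1/\rho\|_{\Ls}.
\end{equation}
So case (i) follows from Theorem \ref{main}(i). In case (ii), H\"older's inequality gives $\iint|u|\jx^{-q+\e}<\infty$ for small $\e>0$, and Theorem \ref{crit}(i) applies.

In case (iii) we have $\int W_1^p\jx^{-N-p\nu}dx<\infty$. Since $\nu<2s$, H\"older's inequality yields $\M(W_1,R)=o(R^{\nu-2s})$ as $R\to\infty$. If $\nu=0$, Lemma \ref{kato}(ii) gives $W_1=0$. If $\nu>0$, then $\M(W_1,R)=o(R^{-N})$. We test with $\chi_R$ and use Lemma \ref{kato}(ii) in $B_R$:
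\[
\int\rho W_1\chi_R\le\int W_1|L\chi_R|\le CR^N\int\frac{W_1(y)\,dy}{(R+|y|)^q}\le CR^N\M(W_1,R)\to0.
\]
Again $W_1=0$.\qed

\section{Nonuniqueness: proofs}\label{nonuniq}

\subsection{Preliminary results}

Let $Y=Y(x/|x|)$ run through a real orthonormal basis of spherical harmonics, and let $\ell$ be the degree of $Y$. If $N=1$, then $\ell\in\{0,1\}$. Put
\[
\omega(z):=\frac{\Gamma(z+s)}{\Gamma(z)},\qquad m_\ell(\gamma):=4^s\,\omega\Big(\frac{\ell-\gamma}2\Big)\,\omega\Big(\frac{N+\ell+\gamma}2-s\Big).
\]
We use the known formula (see \cite{DKK})
\begin{equation}\label{power}
L(|x|^\gamma Y)=m_\ell(\gamma)|x|^{\gamma-2s}Y\qquad(x\ne0,\ -N<\Re\gamma<2s).
\end{equation}
It holds in $\mathcal D'(\R^N)$ if moreover $\Re\gamma>2s-N$. Define the Mellin transform
\[
\widehat f_Y(\gamma):=\int f\,Y|x|^{-\gamma-N}dx.
\]
Let $f$ be bounded and compactly supported, with $Lf$ bounded. Since $m_\ell(2s-N-\gamma)=m_\ell(\gamma)$, testing \eqref{power} with mollifications of $f$ gives
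\begin{equation}\label{mellin}
\widehat g_Y(\gamma)=m_\ell(\gamma)\widehat f_Y(\gamma),\qquad\text{where }g:=|x|^{2s}Lf,
\end{equation}
for $-N<\Re\gamma<0$. If $f$ vanishes near $0$, this extends analytically to $-N<\Re\gamma<2s$.

For fixed $\ell$, Stirling's formula gives
\begin{equation}\label{stirling}
m_\ell(\gamma)=|\Im\gamma|^{2s}(1+o(1))\quad\text{as }|\Im\gamma|\to\infty\text{ in vertical strips}.
\end{equation}
The only pole in the strip $-N<\Re\gamma<2s+1$ occurs for $\ell=0$, at $\gamma=2s$. With $\Psi:=\Gamma'/\Gamma$, we have
\begin{equation}\label{pole}
\begin{gathered}
-m_0(\gamma)=\frac A{2s-\gamma}+B+O(|\gamma-2s|),\\
A=C_{N,s}|\mathbb S^{N-1}|,\qquad B=\frac A2\Big(\Psi(1)-\Psi(-s)-\Psi\big(\tfrac N2+s\big)+\Psi\big(\tfrac N2\big)\Big).
\end{gathered}
\end{equation}

\begin{lemma}\label{sign}
Let $s\le\frac12$. There is $c>0$ such that $\Re m_\ell(2s+i\xi)\ge c$ for all $\ell$ and all real $\xi\ne0$, except when $(s,\ell)=(\frac12,1)$. In that case, $\Re m_1(1+i\xi)\ge c\min\{1,\xi^2\}$.
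\end{lemma}

\begin{proof}
By symmetry, let $\xi>0$. Euler's beta integral gives
\[
\omega(z)=\frac1{|\Gamma(-s)|}\int_0^\infty(1-e^{-zt})\frac{e^{-st}\,dt}{(1-e^{-t})^{1+s}}\qquad(\Re z>-s).
\]
So $\omega$ is increasing and strictly concave on $[0,\infty)$, with $\omega(0)=0$. Also,
\[
\Re\omega(a+i\xi)\ge\omega(a)\quad(a\ge0),\qquad\Re\omega(i\xi)\ge c\min\{1,\xi^2\}.
\]
For $a>-s$, $\Im\omega(a+i\xi)$ is the sine transform of a positive decreasing function, hence nonnegative. By continuity it is nonnegative for $a=-s$ too. Since
\[
m_\ell(2s+2i\xi)=4^s\,\overline{\omega\big(\tfrac\ell2-s+i\xi\big)}\;\omega\big(\tfrac{N+\ell}2+i\xi\big),
\]
we get
\[
\Re m_\ell(2s+2i\xi)\ge4^s\,\Re\omega\big(\tfrac\ell2-s+i\xi\big)\,\Re\omega\big(\tfrac{N+\ell}2+i\xi\big).
\]
This settles $\ell\ge1$. For $\ell=0$, use $\omega(-s+i\xi)=(1+is/\xi)\,\omega(1-s+i\xi)$ and $\sin\xi t\le\xi t$. They give
\[
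\Re\omega(-s+i\xi)\ge\omega(1-s)-s\,\omega'(1-s)\ge\omega(1-s)-(1-s)\,\omega'(1-s)>0.\qedhere
\]
\end{proof}

The degeneracy at $s=\frac12$ comes from linear functions. To handle it we need a special cut-off.

\begin{lemma}\label{cut}
Let $s=\frac12$. There is a radial $\zeta\in C_c^\infty(\R^N)$, with $0\le\zeta\le1$ and $\zeta=1$ in $B_2$, such that
\[
c_*:=\int k\,(1-\zeta)\,x_1\,L(\zeta x_1)\,dx>0.
\]
\end{lemma}

\begin{proof}
Take a smooth nonincreasing $G$ with $G=1$ on $(-\infty,1]$ and $G=0$ on $[2,\infty)$. For $0<\delta<1$ let $\zeta:=G(\delta\log|x|)$, and write
\[
|x|\,L(\zeta x_1)=\delta\,x_1\,v_\delta(\delta\log|x|).
\]
Then $c_*$ is a positive multiple of $\int_\R(1-G)v_\delta$. The function $L(\zeta x_1)$ is smooth and odd, so \eqref{mellin} extends analytically to $\Re\gamma=1$. It says that $v_\delta$ is obtained from $G'$ by the Fourier multiplier $m_1(1+i\delta\xi)/(i\delta\xi)$.

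The function $m_1(1+z)/z$ is holomorphic and bounded for $|\Re z|\le\frac12$. Its value at $0$ is $-c_0$, where $c_0:=\sqrt\pi\,\omega(\frac{N+1}2)>0$. Hence $v_\delta\to-c_0G'$ in the Schwartz class as $\delta\to0$, and $\int(1-G)v_\delta\to c_0/2$.
\end{proof}

\subsection{A weighted coercivity estimate}

Fix a smooth positive radial function $w$ with $w=k$ outside $B_1$. Set
\begin{gather*}
\mu(f):=\int fw,\qquad Q(f):=\Re\E(f,wf)+\tfrac12|\mu(f)|^2,\\
n_j(f):=2^{-jq/2}[\eta_jf],\qquad\NN_j(f):=\sum_{i\ge0}2^{-|i-j|/2}n_i(f).
\end{gather*}
By \eqref{poinc},
\begin{equation}\label{L1}
\int\eta_j|f|w\le Cn_j(f).
\end{equation}
If $s=\frac12$, let $\mathcal P$ be the space of linear functions $P(x)=a\cdot x$, $a\in\mathbb C^N$, with norm $|P|:=|a|$. If $s\ne\frac12$, let $\mathcal P:=\{0\}$. By scaling, $n_j(P)$ and $\int\eta_j|P(x)|w\,dx$ are comparable with $|P|$, uniformly in $j$. Define
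\[
d_j(f):=\min_{P\in\mathcal P}\big(n_j(f-P)+n_{j+1}(f-P)\big),
\]
and let $P_j=P_j(f)$ be a minimizer. Then $|P_{j+1}-P_j|\le C(d_j(f)+d_{j+1}(f))$. So $n_i(f-P_j)$ is at most a constant times the sum of the $d_l(f)$ with $l$ between $i$ and $j$, endpoints included. Therefore
\begin{equation}\label{chain}
\NN_j(f-P_j)\le C\sum_{i\ge0}2^{-|i-j|/2}d_i(f).
\end{equation}

\begin{lemma}\label{coer}
Assume \eqref{H1}. There are $c>0$ and $\Lambda\ge1$ such that, for all compactly supported $f\in H^s(\R^N)$,
\[
Q(f)+\Lambda\int\rho|f|^2w\ge c\sum_jd_j(f)^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\|f\|_*^2:=\int|f|^2w\jx^{-2s}$. We claim that, for all $s\in(0,1)$,
\begin{equation}\label{garding}
Q(f)\ge c\sum_jn_j(f)^2-C\|f\|_*^2.
\end{equation}
Expanding the products gives
\begin{gather*}
Q(f)=[\sqrt wf]^2-\frac12\iint H(x,y)f(x)\overline{f(y)}\,dx\,dy,\\
H(x,y):=k(x-y)\big(\sqrt{w(x)}-\sqrt{w(y)}\big)^2-w(x)w(y).
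\end{gather*}
If $\jy\ge4\jx$, then $k(x-y)=w(y)(1+O(\jx/\jy))$. The leading terms of $H$ cancel, and
\[
|H(x,y)|\le Cw(x)w(y)\big(\jx/\jy\big)^{1/2}.
\]
The symmetric bound holds if $\jx\ge4\jy$. In the remaining region,
\[
|H(x,y)|\le Cw(x)\big(\jx^{-2}|x-y|^{2-q}+\jx^{-q}\big).
\]
Hence $\int|H(x,y)|\jy^{2s}dy\le Cw(x)$. By Schur's test, the double integral is at most $C\|f\|_*^2$ in modulus.

Next, the functions $g_j:=2^{-jq/2}\eta_jw^{-1/2}$ satisfy
\[
\sum_jg_j^2\le C,\qquad\sum_j|g_j(x)-g_j(y)|^2\le C\min\{1,|x-y|^2\jx^{-2}\}.
\]
Thus $\sum n_j(f)^2=\sum[g_j\sqrt wf]^2\le C[\sqrt wf]^2+C\|f\|_*^2$, and \eqref{garding} follows. This proves the lemma when $\rho\ge K\jx^{-2s}$. From now on $s\le\frac12$.

\smallskip
\emph{Step 2.} We claim that
\begin{equation}\label{ext}
\NN_0(f)^2+\sum_jd_j(f)^2\le CQ(f)\qquad\text{if }f=0\text{ in }B_4.
\end{equation}
Here $P_0(f)=0$, so by \eqref{chain} it is enough to bound the sum. By density, let $f$ be a finite sum of products $f_Y(|x|)Y$ with $f_Y\in C_c^\infty((3,\infty))$. For $0<b<2s$, \eqref{mellin} and Plancherel's theorem give
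\[
\Re\int\bar f\,Lf\,|x|^{2s-2b-N}dx=\frac1{2\pi}\sum_Y\int_\R\Re m_\ell(b+i\xi)\,|\widehat f_Y(b+i\xi)|^2d\xi.
\]
Multiply by $C_{N,s}$ and let $b\uparrow2s$. The left side tends to $\Re\E(f,wf)$. By \eqref{pole}, the real part of the polar term of $m_0$ tends to $-\pi A$ times the Dirac mass at $\xi=0$. It contributes exactly $-\frac12|\mu(f)|^2$. Therefore
\begin{equation}\label{Qm}
Q(f)=\frac{C_{N,s}}{2\pi}\sum_Y\int_\R\Re m_\ell(2s+i\xi)\,|\widehat f_Y(2s+i\xi)|^2d\xi.
\end{equation}
Also $\|f\|_*^2\asymp\sum_Y\int|\widehat f_Y(2s+i\xi)|^2d\xi$. If $s<\frac12$, Lemma \ref{sign} gives $\|f\|_*^2\le CQ(f)$, and \eqref{ext} follows from \eqref{garding}.

If $s=\frac12$, write the component of $f$ of degree one as $a(\log|x|)\cdot x$. Let $\tilde a$ be the convolution of $a$ with a fixed smooth probability density supported in $(0,1)$, and set $f^\sharp:=f-\tilde a(\log|x|)\cdot x$. In passing from $f$ to $f^\sharp$, the transforms of degree one in \eqref{Qm} are multiplied by a factor $O(\min\{1,|\xi|\})$, and the others are unchanged. So Lemma \ref{sign} gives
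\[
Q(f^\sharp)+\|f^\sharp\|_*^2+\|\tilde a'\|^2_{H^1(\R)}\le CQ(f).
\]
Taking $P(x)=\tilde a(j\log2)\cdot x$ in the definition of $d_j$, we find
\[
d_j(f)\le n_j(f^\sharp)+n_{j+1}(f^\sharp)+C\sup_{|t-j\log2|\le2}|\tilde a'(t)|.
\]
Now \eqref{ext} follows from \eqref{garding} for $f^\sharp$ and the one-dimensional Sobolev inequality.

\smallskip
\emph{Step 3.} For general $f$, take smooth real $\theta_1,\theta_2$ with $\theta_1^2+\theta_2^2=1$, $\theta_1=1$ in $B_4$ and $\theta_2=1$ outside $B_5$. With $f_i:=\theta_if$, we have the localization identity
\[
Q(f_1)+Q(f_2)-Q(f)=\frac14\iint H_1(x,y)\sum_{i=1}^2\big(\theta_i(x)-\theta_i(y)\big)^2f(x)\overline{f(y)}\,dx\,dy,
\]
where $H_1(x,y):=k(x-y)(w(x)+w(y))-w(x)w(y)$. The integrand vanishes unless $x$ or $y$ lies in $B_5$. For $|x|\le5$ and $|y|\ge10$ we have $|H_1|\le C|y|^{-q-1}$. By \eqref{L1}, the right side is thus at most
\[
C\|f\|_{L^2(B_{10})}\big(\|f\|_{L^2(B_{10})}+\NN_0(f_2)\big).
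\]
Using \eqref{garding} for $f_1$ and \eqref{ext} for $f_2$, we get
\[
Q(f)+C\|f\|^2_{L^2(B_{10})}\ge c\Big(\sum_jn_j(f_1)^2+\NN_0(f_2)^2+\sum_jd_j(f_2)^2\Big).
\]
For $j\ge5$, $d_j(f)=d_j(f_2)$. For $j\le5$, the identity $f=\theta_1f_1+\theta_2f_2$ gives $n_j(f)\le C(n_j(f_1)+\NN_0(f_2))$. Since $\rho$ has a positive lower bound in $B_{10}$, the lemma follows.
\end{proof}

\subsection{A holomorphic family of elliptic solutions}

\begin{proposition}\label{family}
Assume that \eqref{H1} holds and \eqref{W} fails. There is a holomorphic map $\lambda\mapsto h_\lambda\in\Ls$ on $\{\Re\lambda>2\Lambda\}$ such that
\[
Lh_\lambda+\lambda\rho h_\lambda=0\ \text{ in }\R^N,\qquad\mu(h_\lambda)=1.
\]
Moreover, with $\sigma:=\Re\lambda$ and $\kappa:=|\lambda|/\sigma$,
\begin{equation}\label{decay}
\sum_{i\ge j}\int\eta_i|h_\lambda|w\le C\kappa^2\exp\Big(-c\kappa^{-2}\sum_{i<j}\tau_i(\sigma\rho)\Big)\qquad(j\ge0),
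\end{equation}
where $C,c>0$ do not depend on $j$ or $\lambda$.
\end{proposition}

\begin{proof}
We solve a problem in $B_{2^J}$ and then let $J\to\infty$. All constants are independent of $j$, $J$ and $\lambda$. Write $\tau_j:=\tau_j(\sigma\rho)$. Then $\tau_j\le C$, and $\sum\tau_j=\infty$ because $\tau_j\ge\tau_j(\rho)/\sigma$. Set
\[
e_j(f):=d_j(f)+2^{-jq/2}\Big(\sigma\int\rho|\eta_jf|^2\Big)^{1/2}.
\]
Since $\sigma>2\Lambda$, Lemma \ref{coer} gives
\begin{equation}\label{coer2}
Q(f)+\sigma\int\rho|f|^2w\ge c\sum_je_j(f)^2.
\end{equation}

\emph{Step 1: normalization.} By the Lax--Milgram theorem, there is a unique $v\in\HH_{2^J}$ with $Lv+\lambda\rho v=1$ in $B_{2^J}$. It is holomorphic in $\lambda$. Testing with $wv$, we get
\[
Q(v)+\sigma\int\rho|v|^2w=\tfrac12\big(|1+\mu(v)|^2-1\big).
\]
By \eqref{coer2}, $|1+\mu(v)|\ge1$. Hence $a:=(1+\mu(v))^{-1}$ and $h:=av$ are holomorphic in $\lambda$, and
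\begin{equation}\label{approx}
Lh+\lambda\rho h=a\ \text{ in }B_{2^J},\qquad a+\mu(h)=1,\qquad\sum_je_j(h)^2\le C.
\end{equation}
Fix a radial $\zeta\in C_c^\infty(\R^N)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_2$. If $s=\frac12$, choose it as in Lemma \ref{cut}. Put $\zeta_j:=\zeta(2^{-j}\cdot)$, $P_j:=P_j(h)$ and
\[
b_j:=\sum_i2^{-|i-j|/2}e_i(h),\qquad E_j:=\sum_{i\ge j}b_i^2,\qquad M_j:=a+\mu\big((1-\zeta_j)h\big).
\]
By \eqref{chain} and Young's convolution inequality,
\begin{equation}\label{bE}
\NN_j(h-P_j)\le Cb_j,\qquad E_0\le C,\qquad E_j\le C\sum_{i\ge j}e_i(h)^2+Cb_j^2.
\end{equation}
Writing $f=\sum\eta_if$ and using \eqref{poinc}, \eqref{mult} and $q\ge1$, we also have
\begin{equation}\label{pieces}
[\zeta_jf]\le C2^{jq/2}\NN_j(f),\qquad[w(1-\zeta_j)f]\le C2^{-jq/2}\NN_j(f).
\end{equation}

\emph{Step 2: testing inside $B_{2^j}$.} We claim that
\begin{equation}\label{in}
\sqrt{\tau_j}\,|M_j|\le C\kappa b_j\qquad(j\le J).
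\end{equation}
Let $\phi$ be the torsion function of $B_{2^j}$ for the density $\sigma\rho$, and let $\TT:=\int\phi=2^{jq}\tau_j$. Testing \eqref{approx} with $\phi$ gives $M_j\TT=\lambda\int\rho h\phi+D(h)$, where
\[
D(f):=\E(\zeta_jf,\phi)-\iint\big(k(x-y)-k(y)\big)\phi(x)\big(1-\zeta_j(y)\big)f(y)\,dx\,dy.
\]
In the last integral, $|k(x-y)-k(y)|\le C2^jk(y)/|y|$. By \eqref{pieces}, \eqref{L1} and $\TT\le C2^{jq}$,
\[
|D(f)|\le C2^{jq/2}\TT^{1/2}\NN_j(f).
\]
Moreover, $D$ vanishes on $\mathcal P$. Indeed, let $s=\frac12$ and $P\in\mathcal P$. Since $P$ is odd,
\[
D(P)=\lim_{R\to\infty}D(\chi_RP)=\lim_{R\to\infty}\int\phi(x)\,L(\chi P)(x/R)\,dx=\TT\,L(\chi P)(0)=0.
\]
So $|D(h)|=|D(h-P_j)|\le C2^{jq/2}\TT^{1/2}b_j$. Finally, by the Cauchy--Schwarz inequality,
\[
\Big|\lambda\int\rho h\phi\Big|\le\kappa\,\TT^{1/2}\sum_{i\le j+1}2^{iq/2}e_i(h)\le C\kappa\,2^{jq/2}\TT^{1/2}b_j.
\]
This proves \eqref{in}.

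\smallskip
\emph{Step 3: testing outside $B_{2^j}$.} We claim that
\begin{equation}\label{out}
E_j+|P_j|^2\le C\big(|M_j|^2+b_j^2\big).
\end{equation}
Let $g:=(1-\zeta_j)h$ and $X(f_1,f_2):=\E(\zeta_jf_1,w(1-\zeta_j)f_2)$. Test \eqref{approx} with $wg$ and take real parts. Since $h\bar g\ge|g|^2$,
\begin{equation}\label{flux}
Q(g)+\sigma\int\rho|g|^2w+\Re X(h,h)\le\Re\big(a\,\overline{\mu(g)}\big)+\tfrac12|\mu(g)|^2\le\tfrac12|M_j|^2.
\end{equation}
By \eqref{pieces}, $|X(f_1,f_2)|\le C\NN_j(f_1)\NN_j(f_2)$. If $s=\frac12$, scaling and symmetry give $X(P,P)=c_*|P|^2$ on $\mathcal P$. Writing $h=P_j+(h-P_j)$, we obtain for every $s$
\[
\Re X(h,h)\ge c|P_j|^2-Cb_j^2.
\]
There is a fixed $j_0$ such that $e_i(g)=e_i(h)$ for $i\ge j+j_0$, while $e_i(h)\le Cb_j$ for $j\le i<j+j_0$. So \eqref{out} follows from \eqref{flux}, \eqref{coer2} and \eqref{bE}.

\smallskip
\emph{Step 4: decay.} By \eqref{in} and \eqref{out}, for $j\le J$,
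\begin{equation}\label{key}
\tau_j\big(E_j+|P_j|^2\big)\le C\kappa^2b_j^2=C\kappa^2(E_j-E_{j+1}).
\end{equation}
Hence $E_j\le C\exp(-c\kappa^{-2}\sum_{i<j}\tau_i)$ for $j\le J$.

Let $I_j:=\int\eta_j|h|w$. The definition of $\TT_{\sigma\rho}(2^j)$, applied to $\eta_jh$, gives
\begin{equation}\label{Ij}
I_j\le C\sqrt{\tau_j}\,\big(b_j+|P_j|\big).
\end{equation}
On the other hand, $|P_j|\le C(I_j+b_j)$, by \eqref{L1} applied to $h-P_j$. With \eqref{Ij} and \eqref{key}, this gives $|P_j|\le C\kappa b_j$ for $j\le J$. Using \eqref{Ij} and \eqref{key} once more,
\[
I_j\le C\kappa\sqrt{\tau_j}\,b_j\le C\kappa^2\frac{b_j^2}{\sqrt{E_j}}\le C\kappa^2\big(\sqrt{E_j}-\sqrt{E_{j+1}}\big)\qquad(j\le J).
\]
Since $\eta_{J+1}h\in\HH_{2^J}$, the bounds for $I_J$ also hold for $I_{J+1}$. All later $I_j$ vanish. Summing, we see that $h$ satisfies \eqref{decay} for $j\le J$.

\smallskip
\emph{Step 5: the limit $J\to\infty$.} Fix $\lambda$ and $l$. By \eqref{in}, $\sum_{j\le J}\tau_j|M_j|^2\le C\kappa^2$. Also $|a|\le|M_j|+\sum_{i\ge l}I_i$ for all $j\ge l$. Therefore
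\[
|a|\le C\kappa\Big(\sum_{j=l}^J\tau_j\Big)^{-1/2}+C\kappa^2\exp\Big(-c\kappa^{-2}\sum_{i<l}\tau_i\Big).
\]
Since $\sum\tau_j=\infty$ and $l$ is arbitrary, $a\to0$ as $J\to\infty$.

For fixed $\lambda$, the functions $h$ are bounded in $H^s_{loc}$, because $n_j(h)\le C(b_j+|P_j|)\le C\kappa$ for $j\le J$. By Step 4 their tails are uniformly small. So they form a relatively compact subset of $\Ls$. The maps $\lambda\mapsto h\in\Ls$ are holomorphic and bounded by $C\kappa^2$, hence locally equicontinuous. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. Its limit has the required properties, by \eqref{approx} and Step 4.
\end{proof}

\subsection{Proof of Theorems \ref{main}(ii) and \ref{crit}(ii)}

Fix $\vartheta\in(0,1)$. Then $\Re\lambda^\vartheta\ge c_\vartheta|\lambda|^\vartheta$ for $\Re\lambda>0$, with $c_\vartheta>0$. For $\sigma>2\Lambda$ define
\begin{equation}\label{laplace}
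u(\cdot,t):=\frac1{2\pi i}\int_{\Re\lambda=\sigma}e^{\lambda t-\lambda^\vartheta}h_\lambda\,d\lambda.
\end{equation}
By \eqref{decay}, $\|h_\lambda\|_{\Ls}\le C|\lambda|^2$. So $u\in C^\infty(\R;\Ls)$, it does not depend on $\sigma$, and $\rho\,\partial_tu+Lu=0$. Letting $\sigma\to\infty$ shows that $u=0$ for $t\le0$.

The function $F(t):=\mu(u(\cdot,t))$ is real and has Laplace transform $e^{-\lambda^\vartheta}$. This transform does not decay exponentially as $\lambda\to+\infty$, so $F$ is not identically zero on any interval $(0,T)$. Thus $\Re u$ is a nontrivial solution, which proves Theorem \ref{main}(ii).

Now let $\rho\asymp\jx^{-2s}$, and choose $\vartheta\in(2\theta,1)$. By \eqref{taub}, $\tau_i(\sigma\rho)\ge c/\sigma$ for $\sigma\ge1$; in particular \eqref{W} fails. Lemma \ref{kato} and \eqref{decay} give
\[
\sup_{B_{2^j}}|h_\lambda|\le C2^{2sj}|\lambda|^2\exp\big(-c_1j\sigma/|\lambda|^2\big).
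\]
For large $j$, take $\sigma=\e j^{\vartheta/2}$ in \eqref{laplace}. If $|\lambda|^2\le c_1j/(2T)$, then $c_1j\sigma/|\lambda|^2\ge2\sigma T$. Otherwise $\frac12c_\vartheta|\lambda|^\vartheta\ge2\sigma T$, provided $\e>0$ is small. Hence
\[
\sup_{B_{2^j}\times[0,T]}|u|\le C2^{2sj}e^{-\sigma T}\int_{\Re\lambda=\sigma}|\lambda|^2e^{-c_\vartheta|\lambda|^\vartheta/2}|d\lambda|\le C2^{2sj}\exp\big(-\e Tj^{\vartheta/2}\big).
\]
Since $\vartheta/2>\theta$, Theorem \ref{crit}(ii) follows.\qed

\subsection{Proof of Corollary \ref{cor}}

Part (ii) follows from \eqref{inv} and the lower bound in \eqref{taub}. In (i), \eqref{W} is sufficient because $\tau_j(\tilde\rho)\le\tau_j(\rho)$.

Conversely, let $\tilde\rho:=\rho+\jx^{-2s}$. For $f\in\HH_{2^j}$ and $i\le j+1$, \eqref{poinc} and \eqref{mult} give
\[
[\eta_if]^2+\int\tilde\rho|\eta_if|^2\le C2^{2s(j-i)}\Big([f]^2+\int\rho|f|^2\Big).
\]
Since $\|f\|_{L^1}=\sum_{i\le j+1}\|\eta_if\|_{L^1}$, it follows that
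\[
\sqrt{\tau_j(\rho)}\le C\sum_{i\le j+1}2^{-(j-i)N/2}\sqrt{\tau_i(\tilde\rho)}.
\]
By Young's inequality, if \eqref{W} fails for $\rho$, then it fails for $\tilde\rho$. Theorem \ref{main}(ii) then applies to $\tilde\rho$.\qed

\subsection{Proof of Theorem \ref{range}: nonuniqueness}

If $\alpha=2s$ and $\beta\ge N+2sp$, the solution in Theorem \ref{crit}(ii) belongs to $L^p_\psi(S_T)$.

Let $\alpha>2s$. We first find smooth functions $H$ and $\Phi>0$ such that
\begin{equation}\label{barrier}
|H|\le C\jx^\nu\log(2+|x|),\qquad\Phi=o(H)\ \text{ at infinity},\qquad L\Phi+\rho\Phi\ge c\big(\rho|H|+|LH|\big).
\end{equation}
If $N>2s$, take $H:=1$ and the Riesz potential $\Phi:=|x|^{2s-N}*\jx^{-\alpha}$.

If $N=1\le2s$, take $H:=\chi*|x|^{2s-1}$ for $s>\frac12$, and $H:=\chi*\log|x|$ for $s=\frac12$. These kernels are multiples of the fundamental solution, so $LH$ is a multiple of $\chi$. Let $\gamma:=\nu-\e$, with $0<\e<\alpha-2s$ small. Then $m_0(\gamma)\ne0$, and $m_0(\gamma)>0$ if $s>\frac12$. Put $\Phi:=C_1+\jx^\gamma/m_0(\gamma)$. By scaling and \eqref{power}, $L\Phi=(1+o(1))|x|^{\gamma-2s}$ at infinity. So \eqref{barrier} holds when $C_1$ is large.

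For $\Re\lambda>1$, let $z_{R,\lambda}\in\HH_R$ solve $(L+\lambda\rho)z=(L+\lambda\rho)H$ in $B_R$. By Lemma \ref{kato}(i), \eqref{barrier} and the weak maximum principle, $|z_{R,\lambda}|\le C|\lambda|\Phi$. Insert $H-z_{R,\lambda}$ in place of $h_\lambda$ in \eqref{laplace}. We get real functions $u_R$ that solve the equation in $B_R\times\R$, vanish for $t\le0$, and satisfy
\[
|u_R(x,t)-F(t)H(x)|\le C\Phi(x)\quad\text{in }S_T.
\]
Here $F$ is again the inverse Laplace transform of $e^{-\lambda^\vartheta}$. A weak limit as $R\to\infty$ solves \eqref{P} and satisfies the same bound. By \eqref{barrier}, it is nontrivial and belongs to $L^p_\psi(S_T)$ for all $\beta>N+p\nu$.\qed

\section{The counterexample: proofs}\label{last}

\subsection{Preliminary results}

Let $s\ge\frac34$. Then the constant $B$ in \eqref{pole} is positive. Indeed, $\Psi$ is increasing on $(-1,0)$ and on $(0,\infty)$, so
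\[
\Psi(1)-\Psi(-s)\ge\Psi(1)-\Psi(-\tfrac34)=\tfrac\pi2+3\log2-\tfrac43>2\ge\tfrac2N\ge\Psi(\tfrac N2+s)-\Psi(\tfrac N2).
\]
Fix a spherical harmonic $Y$ of degree $\ell$. Constants may now depend on $Y$.

\begin{lemma}\label{strip}
There are $\e\in(0,\frac12)$ and a closed disc $\mathbb D\subset\{\Re z>0\}$ with the following property. For all $z\in\mathbb D$, the function $1/(m_\ell(\gamma)+z)$ is holomorphic and bounded by $C(1+|\gamma|)^{-2s}$ in the strip $-\e\le\Re\gamma\le2s+\e$.
\end{lemma}

\begin{proof}
Consider the strip $-\frac12\le\Re\gamma\le2s$. For large $|\Im\gamma|$ we have $\Re m_\ell>0$, by \eqref{stirling}. If $\ell=0$, then $\Re m_0\le-B/2$ at the points of the strip near the pole, by \eqref{pole}. In the rest of the strip $m_\ell$ is bounded. So $m_\ell+z_0$ has no zeros in the strip, if $\Re z_0=B/4$ and $\Im z_0$ is large. By \eqref{stirling} and compactness, the claim holds for small $\e$ and a small disc centred at $z_0$.
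\end{proof}

\begin{lemma}\label{small}
Let $\rho\le\jx^{-2s}$, $z\in\mathbb D$ and $C_0>0$, and let $R$ be large. Suppose that $\Re\lambda>0$, $|\lambda|\le C_0\log R$ and
\[
\lambda\rho(x)=z|x|^{-2s}\qquad\text{for }\log R\le|x|\le2R.
\]
Let $U=f(|x|)Y$ satisfy $\|U\|_{\Ls}\le C_0$ and
\[
|U|\le C_0\jx^{2s},\qquad|LU+\lambda\rho U|\le C_0/R\qquad\text{in }\R^N.
\]
Then, with $r:=R^{\e/8}$, we have $\sup_{B_r}|U|\le CR^{-\e^2/16}$, where $C=C(N,s,Y,C_0)$.
\end{lemma}

\begin{proof}
Let $V:=\chi_RU$ and $a_0:=\int k(1-\chi_R)U$. Then $|a_0|\le C$, and $a_0=0$ unless $\ell=0$. In $B_{R/4}$,
\[
LV=LU+a_0+O(|x|/R).
\]
Next, $|LU|\le C$ for $\log R\le|x|\le2R$. Since $2s>1$, the rescaled estimate \eqref{int} gives $|\nabla U|\le CR^{2s-1}$ for $R/8\le|x|\le3R/2$. The formula
\[
LV(x)=\chi_R(x)LU(x)+\mathrm{P.V.}\int k(x-y)\big(\chi_R(x)-\chi_R(y)\big)U(y)\,dy
\]
then shows that $|LV|\le C$ outside $B_{R/4}$. Hence $g:=|x|^{2s}LV+zV$ satisfies
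\[
\big|g(x)-a_0|x|^{2s}\big|\le C(\log R)^3\,\mathbf 1_{\{|x|\le\log R\}}+C|x|^{2s}\min\{1,|x|/R\}\quad\text{in }\R^N.
\]
Both $V$ and $g$ are products of $Y$ with radial functions. By \eqref{mellin} on the line $\Re\gamma=-\e/2$,
\[
V(x)=\int_0^\infty G(t)\,g(x/t)\,\frac{dt}t,\qquad G(t):=\frac1{2\pi i}\int_{\Re\gamma=-\e/2}\frac{t^\gamma\,d\gamma}{m_\ell(\gamma)+z}.
\]
By Lemma \ref{strip} we may shift the line of integration, so $|G(t)|\le C\min\{t^{-\e},t^{2s+\e}\}$. If $\ell=0$, then $\int_0^\infty G(t)t^{-2s-1}dt=0$, because $m_0$ has a pole at $2s$. Thus the term $a_0|x|^{2s}$ never contributes to $V$, and we obtain
\[
|U(x)|\le C(\log R)^4|x|^{-\e}+C|x|^{2s+\e}R^{-\e}\qquad\text{in }B_{R/2}.
\]

Now let $Z:=U\mathbf 1_{B_{\sqrt R}}$. The last bound gives
\[
\int\frac{|Z(y)|\,dy}{(r+|y|)^q}\le C\Theta,\qquad\Theta:=(\log R)^4r^{-2s-\e}+R^{-\e/2}.
\]
With $a_1:=\int k(U-Z)$, we have
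\[
|LZ+\lambda\rho Z-a_1|\le Cr/\sqrt R\le C\Theta\qquad\text{in }B_{5r}.
\]
Test this with $r^{-N}\eta_2(\cdot/r)$, on whose support $|\lambda\rho|\le Cr^{-2s}$. We get $|a_1|\le C\Theta$. By Lemma \ref{kato}, $L|Z|\le C\Theta$ in $B_{5r}$, and then
\[
\sup_{B_r}|U|\le Cr^{2s}\Theta\le CR^{-\e^2/16}.\qedhere
\]
\end{proof}

We shall also use the theorem of Ahlfors and Heins \cite{AH} in the following form. If $F\not\equiv0$ is bounded and holomorphic in $\{\Re\lambda>0\}$, then there is $b\ge0$ such that
\begin{equation}\label{AH}
|F(\lambda)|\le\|F\|_\infty e^{-b\Re\lambda},\qquad\lim_{t\to\infty}\frac{\log|F(te^{i\theta})|}t=-b\cos\theta\quad\text{for a.e. }\theta\in\big(-\tfrac\pi2,\tfrac\pi2\big).
\end{equation}

\subsection{Proof of Theorem \ref{counter}}

Let $R_1:=100$ and $R_{n+1}:=e^{3R_n}$. Let $(\delta_n)$ be a sequence in $\{1,\frac12,\frac13,\dots\}$ that takes each of these values infinitely often. Choose a smooth radial density $0<\rho\le\jx^{-2s}$ with
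\[
\rho(x)=\frac{\delta_n}{\log R_n}\,|x|^{-2s}\qquad\text{for }\log R_n\le|x|\le2R_n.
\]
This is possible because the annuli are disjoint. By \eqref{taub}, $\tau_j(\rho)\ge c$, so \eqref{W} fails.

Suppose that $u$ is a nontrivial regular solution. The projection onto a spherical harmonic is a weighted average over $O(N)$, so it maps solutions to solutions. We may therefore assume that $u=f(|x|,t)Y$. By Lemma \ref{reg}, $|u|\le C\jx^{2s}$. After shifting the time origin, we may also assume that $u(\cdot,0)=0$ and that $u$ is not identically zero on any time interval $(0,t_1)$.

For $\Re\lambda>0$, the function $U_\lambda:=\int_0^Te^{-\lambda t}u(\cdot,t)\,dt$ satisfies
\[
|LU_\lambda+\lambda\rho U_\lambda|=|e^{-\lambda T}\rho\,u(\cdot,T)|\le Ce^{-T\Re\lambda}.
\]
Take $\e$ and $\mathbb D$ from Lemma \ref{strip}, and fix $\delta\in\{1,\frac12,\dots\}$ with $\delta\le T\min_{\mathbb D}\Re z$. For the infinitely many $n$ with $\delta_n=\delta$, put $\Lambda_n:=\delta^{-1}\log R_n$. For $z\in\mathbb D$, Lemma \ref{small} applies with $R=R_n$, $\lambda=z\Lambda_n$ and a constant $C_0$ independent of $n$.

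Let $\varphi\in C_c^\infty(\R^N)$. The function $F(\lambda):=\int U_\lambda\varphi$ is bounded and holomorphic for $\Re\lambda>0$. For large $n$ as above, Lemma \ref{small} gives
\[
|F(z\Lambda_n)|\le C\exp\big(-\e^2\delta\Lambda_n/16\big)\qquad(z\in\mathbb D).
\]
If $F\not\equiv0$, choose $z\in\mathbb D$ whose argument is not exceptional in \eqref{AH}. Then
\[
b\ge t_1:=\frac{\e^2\delta}{16\max_{\mathbb D}\Re z}>0.
\]
So in all cases $|F(\lambda)|\le Ce^{-t_1\Re\lambda}$. By the Paley--Wiener theorem, $\int u(\cdot,t)\varphi=0$ for $t<\min\{t_1,T\}$. Since $t_1$ does not depend on $\varphi$, $u$ vanishes on an initial time interval. This is a contradiction.\qed

\end{document}
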